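# Harmonic measure and Green function of a stable process for a finite union of intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Simon computed the harmonic measure and the Green function of a strictly stable process for one interval and for its complement. We determine both for every finite union of intervals. For $n$ intervals the answer is expressed through a Fuchsian system of rank $n$, whose coefficients solve an explicit initial value problem. For two intervals the coefficients are given by one Painlevé VI function with an explicit boundary condition, and this solves the condenser problem posed by Profeta and Simon. We also prove that for $n\ge2$ and $\alpha\ne1$ there is no formula in elementary functions and their iterated primitives.

## 1. Introduction

Let $X$ be a strictly $\alpha$-stable process on $\mathbb R$ with jumps of both signs, $0<\alpha<2$. Put
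$$\rho=\mathbb P_0(X_1\ge0),\quad p=\alpha\rho,\quad q=\alpha(1-\rho),\quad c_p=\frac{\sin\pi p}{\pi},\quad c_q=\frac{\sin\pi q}{\pi},$$
so that $p,q\in(0,1)$. As in [PS], we normalise $X$ by $\log\mathbb E_0e^{\mathrm i\theta X_1}=-|\theta|^\alpha e^{\mathrm i\pi(q-p)\operatorname{sgn}(\theta)/2}$. A hat refers to the dual process $-X$, that is, to exchanging $p$ and $q$.

For an open set $U$, let $\tau_U$ be the exit time, $h_U(x,y)$ the density of $\mathbb P_x(X_{\tau_U}\in dy,\ \tau_U<\infty)$, and $g_U(x,y)$ the Green function.

**Known results.** When $U$ is an interval or the complement of one, $h_U$ and $g_U$ are given by Theorems A and B of Profeta and Simon [PS]. These unify and complete results of Blumenthal, Getoor and Ray [BGR], Rogozin [R], Kyprianou, Pardo and Watson [KPW], and Kyprianou and Watson [KW]. Recent explicit results on hitting probabilities and equilibrium measures [I, IR] concern finite sets of points or a single interval. The symmetric Cauchy process is special, since it reduces to a classical mixed boundary problem for the Laplacian in a half-plane.

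For $\alpha\neq1$ I know of no formula for two or more intervals, other than the series obtained by iterating the Markov property. Remark 6(a) of [PS] poses as an open problem the probability of hitting a closed subinterval before leaving $(-1,1)$. Kulczycki and Wszoła [KuW] use the series for this probability in the symmetric case. They identify the lack of a formula for the Poisson kernel of two intervals as their main technical difficulty.

**What is new.**

* Theorems 1 and 2 and Corollary 3 extend Theorems A and B of [PS] to all finite unions of intervals, with no undetermined constants.
* Theorem 4 reduces the two-interval case, and with it the open problem, to Painlevé VI.
* Theorem 5 shows that for $\alpha\ne1$, formulas of the type found in [PS] exist only for one interval.

**Methods.** The main observation is that the kernel which moves the process from one component to another is integrable in the sense of Its, Izergin, Korepin and Slavnov [IIKS]. Lemma 6 is their resolvent identity in our setting. The passage from an integrable kernel to constant jumps and the Schlesinger equations follows the strategy of Borodin and Deift [BD]. The trace computation in Section 6 goes back to Jimbo and Miwa [JM]. I also recall that L. A. Khvoshchinskaya related Carleman's integral equation on two segments to a Riemann problem with piecewise constant matrix. I have not been able to consult that work, and do not use it.

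## 2. Results

Let $D=\bigcup_{i=1}^nD_i$, where $D_i=(a_i,b_i)$, $a_1<b_1<\dots<a_n<b_n$, and let $\ell_i=b_i-a_i$. Number the endpoints and attach exponents to them:
$$t_{2i-1}=a_i,\quad t_{2i}=b_i,\qquad \gamma_{2i-1}=q,\quad\gamma_{2i}=p.$$
Write $T=(t_1,\dots,t_{2n})$ and $i(k)=\lceil k/2\rceil$. Let $e_i$ be the standard basis columns of $\mathbb R^n$, and $\mathbf 1=\sum e_i$.

We grow the intervals from points. For $0<s\le1$ put $t_{2i-1}(s)=a_i$ and $t_{2i}(s)=a_i+s\ell_i$. Consider the following system for $2n$ columns $\xi_k(s)$ and $2n$ rows $\eta_k(s)$ in $\mathbb R^n$, where $B_l=\gamma_l\xi_l\eta_l$:
$$\dot\xi_k=-\Omega_k\xi_k,\qquad\dot\eta_k=\eta_k\Omega_k,\qquad \Omega_k=\sum_{l\ne k}\frac{\dot t_k-\dot t_l}{t_k-t_l}B_l-\frac{\alpha-\gamma_k}{s}I.\tag{1}$$
The initial condition, as $s\to0$ and with $i=i(k)$, is
$$\xi_k=e_i+(-1)^k(\alpha-\gamma_k)\kappa\,(s\ell_i)^\alpha v^{(i)}+O(s^{1+\alpha}),\qquad\eta_k=e_i^{\mathsf T}+O(s^{1+\alpha}).\tag{2}$$
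Here $\kappa=\Gamma(p)\Gamma(q)/\Gamma(1+\alpha)$. The $j$-th entry of $v^{(i)}$ is $c_p(a_i-a_j)^{-\alpha}$ for $j<i$, zero for $j=i$, and $-c_q(a_j-a_i)^{-\alpha}$ for $j>i$.

**Theorem 1 (harmonic measure).**

(a) Problem (1)–(2) has exactly one solution on $(0,1]$. Let $\xi_k,\eta_k,B_k$ denote the values at $s=1$. Then $\operatorname{tr}B_k=\gamma_k$ and $\sum_kB_k=\alpha I$.

(b) For each $i$, the system
$$\varphi'(z)=\varphi(z)B(z),\qquad B(z)=\sum_{k=1}^{2n}\frac{B_k}{z-t_k},\tag{3}$$
has exactly one row solution $\varphi_i$ in the upper half-plane with $(z-a_i)^{-q}\varphi_i(z)\to\ell_i^{\,p}\eta_{2i-1}$ as $z\to a_i$. Let $\Phi$ be the matrix with rows $\varphi_1,\dots,\varphi_n$, with values on $\mathbb R$ taken from above. Then for $x\in D_i$ and $y\notin\overline D$,
$$\boxed{\,h_D(x,y)=\frac{\operatorname{Im}\big(\varphi_i(x)\,\Phi(y)^{-1}\mathbf 1\big)}{\pi\,(y-x)}\,}\tag{4}$$

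(c) Put $F(x)=\varphi_i(x)$ for $x\in D_i$. The $j$-th entry of $F(x)$ is $\Gamma(1+\alpha)\,\mathbb E_x\int_0^{\tau_D}1_{D_j}(X_u)\,du$.

For $n=1$ we get $\xi_k=\eta_k=1$ and $\Phi(z)=(z-a_1)^q(b_1-z)^p$, and (4) is Theorem A(a) of [PS].

**Theorem 2 (Green function).** For $x,y\in D$ put
$$N(x,y)=\frac1{\Gamma(p)\Gamma(q)}\sum_{k=1}^{2n}\frac{(-1)^{k-1}}{\ell_{i(k)}^{\,\alpha}}\,\frac{(F(x)\xi_k)\,(\hat F(y)\hat\xi_k)}{x-t_k}.$$
Then for $x\in D_i$ and $y\in D$,
$$g_D(x,y)=\begin{cases}(y-x)^{\alpha-1}\displaystyle\int_{a_i}^x\frac{N(u,y)}{(y-u)^\alpha}\,du,&x<y,\\[3mm](x-y)^{\alpha-1}\displaystyle\int_x^{b_i}\frac{N(u,y)}{(u-y)^\alpha}\,du,&x>y.\end{cases}$$
If $\alpha>1$, then $g_D(y,y)=N(y,y)/(\alpha-1)$.

Unbounded sets follow by inversion. Put $x^*=-1/x$. Let $\chi(x)=c_qx^{\alpha-1}$ for $x>0$ and $\chi(x)=c_p|x|^{\alpha-1}$ for $x<0$.

**Corollary 3.** Let $K\ne\mathbb R$ be a finite union of closed intervals of positive, possibly infinite, length, translated so that $0$ is an interior point. Let $U=\mathbb R\setminus K$, and let $D$ be the interior of the closure of $U^*$, which is a set of the above form. Put $\beta(x)=g_D(x^*,0)/g_D(0,0)$ if $\alpha>1$ and $K$ is compact, and $\beta=0$ otherwise. Then
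$$h_U(x,y)=\frac{\chi(x)}{\chi(y)\,y^2}\big[h_D(x^*,y^*)-\beta(x)h_D(0,y^*)\big],$$
$$g_U(x,y)=\frac{\chi(x)}{\chi(y)}|y|^{2\alpha-2}\big[g_D(x^*,y^*)-\beta(x)g_D(0,y^*)\big].$$

For two intervals, system (1) reduces to one scalar equation.

**Theorem 4 (two intervals).** There is exactly one real-analytic function $\sigma$ on $(0,1)$ such that
$$\big(t(1-t)\sigma''\big)^2=(p-q)^2\sigma'^2+4\sigma'\,(pq+t\sigma'-\sigma)\,\big(\sigma+(1-t)\sigma'\big),\tag{5}$$
$$\sigma(0+)=0,\qquad\sigma'(t)\sim c_pc_q\left(\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(1+\alpha)}\right)^2t^\alpha\quad(t\to0).\tag{6}$$
It satisfies $\sigma'>0$. Let $n=2$, evaluate $\sigma$ at $t=\dfrac{\ell_1\ell_2}{(a_2-a_1)(b_2-b_1)}$, and put
$$\nu=\sigma+(1-t)\sigma',\qquad \mu=\frac{2q\nu+(p-q)\sigma'+t(1-t)\sigma''}{2(q^2+\sigma')}.$$
Up to a simultaneous conjugation,
$$B_1=\begin{pmatrix}q&1\\0&0\end{pmatrix},\quad B_2=\begin{pmatrix}p-\mu&(q\mu-\nu)/\sigma'\\ t\sigma'-\sigma+q\mu&\mu\end{pmatrix},\quad B_3=\begin{pmatrix}0&0\\-\sigma'&q\end{pmatrix},$$
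and $B_4=\alpha I-B_1-B_2-B_3$. Formula (4) holds with these matrices if $\varphi_1,\varphi_2$ are nonzero solutions of (3) such that $\varphi_i$ vanishes at $a_i$ and $\varphi_2-\varphi_1$ is holomorphic at $a_1$. These conditions determine the pair up to a common factor.

Equation (5), written for $\sigma-pq/2$, is the $\sigma$-form of Painlevé VI with parameters $(p,q,0,0)$.

The answer to the problem of [PS] follows by integrating (4). Write $[\varphi,\psi]$ for the determinant with rows $\varphi,\psi$. For $x\in D_i$,
$$\mathbb P_x\big(X\text{ hits }[b_1,a_2]\text{ before leaving }(a_1,b_2)\big)=\frac1\pi\int_{b_1}^{a_2}\operatorname{Im}\frac{[\varphi_i(x),\,\varphi_2(y)-\varphi_1(y)]}{[\varphi_1(y),\,\varphi_2(y)]}\,\frac{dy}{y-x}.$$

A function is *Liouvillian* if it lies in a differential field obtained from $\mathbb C(x)$ by finitely many adjunctions of algebraic functions, primitives, and exponentials of primitives. The formulas in Theorems A and B of [PS] are Liouvillian in $x$.

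**Theorem 5 (no formula by quadratures).** Let $n\ge2$ and $\alpha\ne1$. None of the following functions of $x$ is Liouvillian on any subinterval of $D$:

* $h_D(x,y)$, for any fixed $y\notin\overline D$;
* $g_D(x,y)$, for any fixed $y\in D$;
* $\mathbb E_x\tau_D$;
* $\mathbb P_x(X_{\tau_D}\in[b_j,a_{j+1}])$, for $1\le j<n$.

## 3. The resolvent

Put $w_i(x)=|x-a_i|^q|x-b_i|^p$. Define a row $f$ on $D$ and a column $v$ on $\mathbb R$ by
$$f=w_ie_i^{\mathsf T}\ \text{ on }D_i,\qquad v_i=\begin{cases}c_p/w_i&\text{on }(b_i,\infty),\\0&\text{on }[a_i,b_i],\\-c_q/w_i&\text{on }(-\infty,a_i).\end{cases}$$

We use three facts about a single interval. They are Theorem A(a), Remark 5(a) and Theorem B(a) of [PS], after an affine change of variable. Let $x\in D_i$. First, the exit position from $D_i$ has the probability density
$$P(x,y)=\frac{f(x)v(y)}{y-x},$$
understood as $0$ for $y\in\overline{D_i}$. Second, $\mathbb E_x\tau_{D_i}=w_i(x)/\Gamma(1+\alpha)$. Third, for $x<y<b_i$,
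$$g_{D_i}(x,y)=\frac{(y-x)^{\alpha-1}}{\Gamma(p)\Gamma(q)}\int_0^{\frac{(x-a_i)(b_i-y)}{\ell_i(y-x)}}r^{q-1}(1+r)^{p-1}dr,\tag{7}$$
and $g_{D_i}(x,y)=\hat g_{D_i}(y,x)$ for $a_i<y<x$.

Let $Q$ be the operator with kernel $P$ on $D\times D$. This kernel is continuous on $\overline D\times\overline D$. The function $Q1$ is continuous on $\overline D$, vanishes at the endpoints, and is less than $1$ in $D$. Hence $\|Q\|_{L^\infty\to L^\infty}<1$.

For $x\in D$ and $y\notin T$, the series
$$R(x,y)=\sum_{m\ge1}P_m(x,y),\qquad P_m(\cdot,y)=Q^{m-1}P(\cdot,y),$$
therefore converges geometrically, and does so uniformly on $D\times D$. We also write $R$ for the operator on $D$ with this kernel. Since $Q$ maps $L^1$ to $L^\infty$, we have $I+R=(I-Q)^{-1}$ on $L^1(D)$.

Apply the strong Markov property at the successive exits from components of $D$. This gives
$$h_D(x,y)=R(x,y)\quad(y\notin\overline D),\qquad g_D(\cdot,y)=(I+R)g_0(\cdot,y)\quad(y\in D),\tag{8}$$
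where $g_0=g_{D_i}$ on $D_i\times D_i$ and $g_0=0$ elsewhere.

We now construct $F,\xi_k,\eta_k,\Phi$ from $R$. Section 4 shows that they are the objects of Theorem 1. Put
$$F=(I+R)f,\qquad V(y)=v(y)+\int_Dv(u)R(u,y)\,du.$$
By (8) and the formula for $\mathbb E_x\tau_{D_i}$, this $F$ has the meaning stated in Theorem 1(c). For $z\in\mathbb C\setminus\overline D$ define the $n\times n$ matrices
$$Y(z)=I+\int_D\frac{V(u)f(u)}{z-u}\,du,\qquad Z(z)=I+\int_D\frac{v(u)F(u)}{u-z}\,du.$$
The $i$-th row $Z_i$ involves only $D\setminus D_i$, so it is holomorphic near $\overline{D_i}$. The column $Ye_j$ involves only $D_j$, so it is holomorphic off $\overline{D_j}$. The equations $F=f+QF$ and $V(y)=v(y)+\int_DV(u)P(u,y)\,du$ read
$$F=w_iZ_i\ \text{ on }D_i,\qquad V(y)=\sum_{j:\,y\notin D_j}v_j(y)\,Y(y)e_j.\tag{9}$$

**Lemma 6.** We have $(y-x)R(x,y)=F(x)V(y)$ and $Z(z)Y(z)=I$.

*Proof.* The kernel $P_m(x,y)$ is the integral of $\prod_{j=1}^mP(x_{j-1},x_j)$ over $x_1,\dots,x_{m-1}\in D$, with $x_0=x$ and $x_m=y$. Multiply by $y-x=\sum_j(x_j-x_{j-1})$. In the $j$-th term, the $j$-th factor becomes $f(x_{j-1})v(x_j)$, so the integral factorises. Summing over $j$ and $m$ gives the first identity. All sums converge absolutely.

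By the first identity, the product of the two integrals in $ZY$ equals
$$\iint\frac{(u-x)\,v(x)R(x,u)f(u)}{(x-z)(z-u)}\,dx\,du=-\int_D\frac{v\,(F-f)}{x-z}\,dx-\int_D\frac{(V-v)f}{z-u}\,du.$$
Hence $ZY-I=\int_D\frac{vf}{x-z}dx+\int_D\frac{vf}{z-u}du=0$. ∎

**Lemma 7.** The matrices $Y$ and $Z$ extend continuously to each $t_k$. The matrix $Z$ continues analytically across $D$ from either side, and depends smoothly on $T$. If $\partial$ is $\partial_z$ or any $\partial_{t_l}$, then $\partial Z=O(|z-t_k|^{\gamma_k-1})$ near $t_k$. These statements hold locally uniformly in $T$.

*Proof.* Parametrise $D_i$ by $a_i+\ell_ir$, $0<r<1$. Then the entries of $f$, and the operator $Q$, become smooth families of elements of, and operators on, $C([0,1])^n$. So $F$ is smooth in $T$ in these coordinates, and $Z_i(z)$ is smooth in $(z,T)$ for $z$ near $\overline{D_i}$.

By (9), the contribution of $D_i$ to $Z(z)$ is
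$$\int_0^1\frac{r^q(1-r)^pH(r,T)}{r-\zeta}\,dr,\qquad\zeta=\frac{z-a_i}{\ell_i},$$
where $H$ is smooth, and holomorphic in $r$ near $[0,1]$. Deforming the contour gives the continuation across $D_i$.

Near $\zeta=0$, add $c_q^{-1}(-\zeta)^q(1-\zeta)^pH(\zeta,T)$ to this integral. The sum is bounded and, by Plemelj's formula, has no jump. It is therefore holomorphic, and smooth in $T$ by Cauchy's formula. The point $\zeta=1$ is treated in the same way, with exponent $p$. This proves the claims about $Z$.

By (9), the restriction of $V$ to $D_i$ extends holomorphically to a neighbourhood of $\overline{D_i}$. So the same local form gives the continuity of $Y=Z^{-1}$. ∎

With $i=i(k)$, define
$$\xi_k=Y(t_k)e_i,\qquad\eta_k=e_i^{\mathsf T}Z(t_k),\qquad B_k=\gamma_k\xi_k\eta_k.$$
These are real, and $\eta_k\xi_k=1$. By (9), $F(x)/w_i(x)\to\eta_k$ as $x\to t_k$.

We need one more identity. Put $m_k(x)=w_i(x)1_{D_i}(x)/(x-t_k)$. Then
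$$M_k(x):=(I+R)m_k(x)=\frac{F(x)\xi_k}{x-t_k}.\tag{10}$$
Indeed, $\frac{x-t_k}{u-t_k}=1+\frac{u-x}{t_k-u}$, so Lemma 6 gives
$$(x-t_k)Rm_k(x)=(Rf)(x)e_i+F(x)(Y(t_k)-I)e_i=F(x)\xi_k-f(x)e_i.$$

## 4. Proof of Theorem 1

**Step 1: the formula for $h_D$.** Let $\omega_i(z)=(z-a_i)^q(b_i-z)^p$, with principal branches. On $\mathbb C\setminus\mathbb R$ put $W=\operatorname{diag}(\omega_i)$ and $\Phi=WZ$. The rows of $\Phi$ are $\varphi_i=\omega_iZ_i$, and $\varphi_i=F$ on $D_i$.

Denote limits from above and below by $\pm$. Then $\omega_{i,\pm}=e^{\mp\mathrm i\pi p}w_i$ on $(b_i,\infty)$ and $\omega_{i,\pm}=e^{\pm\mathrm i\pi q}w_i$ on $(-\infty,a_i)$. Hence $\operatorname{Im}(1/\omega_{i,+})=\pi v_i$. For real $y\notin\overline D$ the matrix $Y(y)$ is real, so by (9),
$$\operatorname{Im}\big(\Phi_+(y)^{-1}\mathbf 1\big)=\pi Y(y)v(y)=\pi V(y).\tag{11}$$
Together with (8) and Lemma 6, this gives (4).

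**Step 2: the Fuchsian system.** On $D_j$, Plemelj's formula gives $Z_{i,+}-Z_{i,-}=2\pi\mathrm i\,v_iF$. For $i\ne j$ this means
$$\omega_{i,+}(Z_{i,+}-Z_{i,-})=J_{ij}F,\qquad J_{ij}=\begin{cases}1-e^{-2\pi\mathrm ip},&i<j,\\1-e^{2\pi\mathrm iq},&i>j.\end{cases}\tag{12}$$
Thus $\varphi_{i,+}=(\omega_{i,+}/\omega_{i,-})\varphi_{i,-}+J_{ij}\varphi_{j,-}$ on $D_j$, while $\varphi_j$ has no jump there. Off $\overline D$ only $W$ jumps. So on each component of $\mathbb R\setminus T$, the matrix $\Phi_+\Phi_-^{-1}$ depends on neither $z$ nor $T$.

It follows that, for $\partial$ as in Lemma 7,
$$\Phi^{-1}\partial\Phi=Y\,\partial Z+Y(W^{-1}\partial W)Z$$
is single-valued and holomorphic in $\mathbb C\setminus T$. It vanishes at infinity. Write $d$ for the total differential in $(z,T)$, and put $E_l=e_{i(l)}e_{i(l)}^{\mathsf T}$. Then $W^{-1}dW=\sum_l\gamma_lE_l\,d\log(z-t_l)$. By Lemma 7, $(z-t_k)Y\partial Z\to0$ as $z\to t_k$. So all poles are simple, and their residues come from the second term. Liouville's theorem gives
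$$d\Phi=\Phi\sum_lB_l\,d\log(z-t_l).\tag{13}$$
In particular the rows $\varphi_i$ solve (3). Since $z\Phi^{-1}\Phi'\to\alpha I$ at infinity, $\sum B_k=\alpha I$.

Every row solution of (3) is $cWZ$ for a constant row $c$. The matrix $Z(a_i)$ is invertible, and $\omega_j(a_i)\ne0$ for $j\ne i$. So *the solutions vanishing at $a_i$ are exactly the multiples of $\varphi_i$*. Since $(z-a_i)^{-q}\varphi_i\to\ell_i^p\eta_{2i-1}$, this is the characterisation in (b).

**Step 3: the equations (1).** From (13),
$$dZ=\sum_l(ZB_l-\gamma_lE_lZ)\,d\log(z-t_l),\qquad dY=-\sum_l(B_lY-\gamma_lYE_l)\,d\log(z-t_l).$$
Restrict to $z=t_k+\mathrm i\varepsilon$ with $\varepsilon$ fixed. The term $l=k$ drops out. As $\varepsilon\to0$, the functions and the right-hand sides converge locally uniformly in $T$, so the equations pass to the limit.

Take row $i(k)$ of the first equation and column $i(k)$ of the second. Let $t_{k'}$ be the other endpoint of $D_{i(k)}$. We obtain
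$$d\eta_k=\eta_k\Theta_k,\quad d\xi_k=-\Theta_k\xi_k,\quad\Theta_k=\sum_{l\ne k}B_l\,d\log|t_k-t_l|-\gamma_{k'}I\,d\log|t_k-t_{k'}|.\tag{14}$$
Since $\gamma_{k'}=\alpha-\gamma_k$, this is (1) along the path $T(s)$.

**Step 4: the initial condition.** Along $T(s)$, the set $D$ has measure $O(s)$, and $P=O(s^\alpha)$ on $D\times D$. So $R$ and $F$ are $O(s^\alpha)$ there, and $V=v^{(i)}+O(s)$ on $D_i$. Hence $\eta_k=e_i^{\mathsf T}+O(s^{1+\alpha})$. The beta integral
$$\int_{D_i}\frac{w_i(u)}{t_k-u}\,du=(-1)^k\gamma_{k'}\kappa\,(s\ell_i)^\alpha$$
gives the expansion of $\xi_k$ in (2).

**Step 5: uniqueness.** With $\Xi=(\xi_k,\eta_k)_k$, system (1) has the form $\dot\Xi=s^{-1}\mathcal A_0(\Xi)+\mathcal A_1(s,\Xi)$. Here $\mathcal A_1$ is polynomial in $\Xi$ with coefficients bounded on $[0,1]$. The $\xi_k$- and $\eta_k$-components of $\mathcal A_0$ are
$$\gamma_{k'}\big(\xi_k-(\eta_{k'}\xi_k)\xi_{k'}\big),\qquad\gamma_{k'}\big((\eta_k\xi_{k'})\eta_{k'}-\eta_k\big).$$
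Let $\Lambda$ be the derivative of $\mathcal A_0$ at $\Xi(0+)$. For each interval $D_i$ it has the following diagonal blocks.

* On the $j$-th entries of $(\xi_{2i-1},\xi_{2i})$, with $j\ne i$, it is $\begin{pmatrix}p&-p\\-q&q\end{pmatrix}$, with eigenvalues $0$ and $\alpha$.
* On the $j$-th entries of $(\eta_{2i-1},\eta_{2i})$, with $j\ne i$, it is the negative of this matrix.
* On the four $i$-th entries, it maps $(\xi_k,\eta_k)_k$ to $\big(\gamma_{k'}(\xi_{k'}+\eta_{k'})(-1,1)\big)_k$, and has square zero.

Therefore $\|r^\Lambda\|\le Cr^\alpha$ for $r\ge1$.

The difference $\delta$ of two solutions of (1)–(2) is $O(s^{1+\alpha})$. It satisfies $\dot\delta=s^{-1}\Lambda\delta+G(s)\delta$, with $\|G(s)\|\le C(1+s^{\alpha-1})$. Apply variation of constants on $[\varepsilon,s]$. The boundary term $(s/\varepsilon)^\Lambda\delta(\varepsilon)$ is $O(\varepsilon)$. Letting $\varepsilon\to0$ gives
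$$s^{-\alpha}|\delta(s)|\le C\int_0^s(1+r^{\alpha-1})\,r^{-\alpha}|\delta(r)|\,dr.$$
Gronwall's lemma gives $\delta=0$. This completes the proof of Theorem 1. ∎

We also record the connection data of (3). Put
$$\lambda=\frac{1-e^{-2\pi\mathrm ip}}{1-e^{2\pi\mathrm iq}}.$$
Then $\lambda\ne0$, and $\lambda=1$ if and only if $\alpha=1$. On the space $\mathcal S$ of row solutions of (3), define linear forms by
$$L_{2j-1}(\varphi_i)=\begin{cases}\lambda,&i<j,\\1,&i\ge j,\end{cases}\qquad L_{2j}(\varphi_i)=\begin{cases}1,&i\le j,\\1/\lambda,&i>j.\end{cases}$$

**Lemma 8.** For every $\varphi\in\mathcal S$, the function $\varphi-L_k(\varphi)\varphi_{i(k)}$ is holomorphic at $t_k$.

*Proof.* Let $j=i(k)$. Continue the $\varphi_i$ from the upper half-plane to a small disc about $t_k$ slit along $D_j$. They are bounded there. By (12), the jump of $\varphi_i$ across the slit is $J_{ij}F$ for $i\ne j$. The jump of $\varphi_j=\omega_jZ_j$ is $(1-e^{2\pi\mathrm iq})F$ if $t_k=a_j$, and $(1-e^{-2\pi\mathrm ip})F$ if $t_k=b_j$. So $\varphi_i-L_k(\varphi_i)\varphi_j$ has no jump, and its singularity is removable. ∎

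## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** By Scheffé's lemma, $y\mapsto g_0(\cdot,y)$ is continuous in $L^1$. So the version of $g_D$ in (8) is continuous off the diagonal, and also on it if $\alpha>1$. Hunt's switching identity $g_D(x,y)=\hat g_D(y,x)$ [B, Theorem II.5] therefore holds for all $x\ne y$.

Fix $y\in D_j$, and put
$$\psi=g_D(\cdot,y),\qquad\psi_0=g_0(\cdot,y),\qquad\mathcal E=(x-y)\partial_x+1-\alpha,$$
with derivatives taken on $D\setminus\{y\}$. We claim that
$$\mathcal E\psi=-N(\cdot,y).\tag{15}$$

*The function $\mathcal E\psi$ is a combination of the $M_k$.* Differentiating (7) and its dual gives, on both sides of $y$,
$$\mathcal E\psi_0=-\frac{\hat w_j(y)}{\ell_j^\alpha\Gamma(p)\Gamma(q)}\,(m_{2j-1}-m_{2j}).$$
We have $\psi=\psi_0+Q\psi$, and $Q\psi/w_i$ is analytic on $\overline{D_i}$. Hence $\mathcal E\psi\in L^1(D)$. Moreover, by (7), $\psi/w_i$ is analytic near both endpoints of each $D_i$, and $(u-y)\psi(u)$ is absolutely continuous on $\overline D$ and vanishes at the endpoints. Integration by parts gives
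$$(\mathcal EQ\psi-Q\mathcal E\psi)(x)=\int_D\psi(u)\,\big[(x-y)\partial_x+(u-y)\partial_u+1\big]P(x,u)\,du.$$
The operator in brackets annihilates $1/(u-x)$. For $x\in D_i$ it therefore maps $P(x,u)$ to
$$w_i(x)v_i(u)\sum_{k:\,i(k)=i}\frac{\gamma_k(t_k-y)}{(x-t_k)(u-t_k)}.$$
So $(I-Q)\mathcal E\psi$ is a linear combination of the $m_k$. By (10), $\mathcal E\psi=\sum_kC_kM_k$ for some constants $C_k=C_k(y)$.

*Identification of the constants.* Let $x\to t_k$ in $D_i$, where $i=i(k)$. Then $M_k\sim m_k$, because $\eta_k\xi_k=1$, and $M_l=O(w_i)$ for $l\ne k$. Comparing the leading terms gives
$$C_k=(t_k-y)\lim_{x\to t_k}\frac{\gamma_k\,g_D(x,y)}{w_i(x)}.$$
By (7) and its dual, for every $u\in D$,
$$\lim_{x\to t_k}\frac{\gamma_k\,g_0(x,u)}{w_i(x)}=\frac{(-1)^{k-1}\hat m_k(u)}{\ell_i^\alpha\Gamma(p)\Gamma(q)}.$$
The functions under the limit and the limit itself are nonnegative, and all have integral $\gamma_k/\Gamma(1+\alpha)$ in $u$. By Scheffé's lemma the convergence also holds in $L^1$.

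By duality, $g_D(x,\cdot)=(I+\hat R)g_0(x,\cdot)$, and the kernel $\hat R$ is bounded. The dual of (10) now gives
$$C_k=(t_k-y)\frac{(-1)^{k-1}\hat M_k(y)}{\ell_i^\alpha\Gamma(p)\Gamma(q)}=-\frac{(-1)^{k-1}\hat F(y)\hat\xi_k}{\ell_i^\alpha\Gamma(p)\Gamma(q)}.$$
This proves (15).

Equation (15) can be written as
$$\partial_x\big(|x-y|^{1-\alpha}\psi\big)=\operatorname{sgn}(y-x)\,|x-y|^{-\alpha}N(x,y).$$
Since $\psi$ vanishes at $a_i$ and $b_i$, integration gives the theorem. The diagonal value follows by letting $x\to y$. ∎

**Proof of Corollary 3.** We use the Riesz–Bogdan–Żak transform [K, Section 3]. It states that the process $X^*=-1/X$, time-changed by the inverse of $\int_0^\cdot|X_u|^{-2\alpha}du$, has under $\mathbb P_x$ the law of the Doob $\chi$-transform of $X$ started at $x^*$ and killed at $0$.

For $\alpha=1$, [K] assumes $\rho=1/2$. The other values of $\rho$ only add a drift, and the statement persists. Indeed, $\chi$ is then constant and $0$ is polar. By uniqueness for the martingale problem, the statement amounts to the identity $\mathcal L[u(x^*)]=x^{-2}(\mathcal Lu)(x^*)$ for the generator $\mathcal L$ and $u\in C_c^\infty(\mathbb R\setminus\{0\})$. The operator $d/dx$ also satisfies this identity.

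The transformed process leaves $D$ exactly when $X$ leaves $U$. The probability that $X$, started at $x^*$, hits $0$ before $\tau_D$ is $\beta(x)$. It is zero unless $\alpha>1$ and $0\in D$, and in that case it is the usual ratio of Green functions, as in [PS, Section 4.1].

By the strong Markov property, the two brackets in the corollary are therefore the exit density and the Green function of $D$ for $X$ killed at $0$. The Doob transform multiplies them by $\chi(y^*)/\chi(x^*)=\chi(x)/\chi(y)$. The change of variable contributes $y^{-2}$. For the Green function, the time change contributes a further factor $|y|^{2\alpha}$. ∎

## 6. Proof of Theorem 4

**Algebraic relations.** Let $n=2$, and put
$$x_{kl}=\operatorname{tr}B_kB_l,\qquad u_+=\operatorname{tr}B_1B_2B_3,\qquad u_-=\operatorname{tr}B_1B_3B_2.$$
We have $\sum B_k=\alpha I$ and $B_k^2=\gamma_kB_k$. Multiplying the first relation by $B_1$ and taking traces gives $x_{12}+x_{13}+x_{14}=pq$. Taking traces of the squares in $B_1+B_4=\alpha I-B_2-B_3$ gives $x_{14}=x_{23}$.

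Since the $B_k$ have rank one, $u_+u_-=x_{12}x_{13}x_{23}$. The polarised Cayley–Hamilton identity for $2\times2$ matrices gives
$$u_++u_-=qx_{23}+px_{13}+qx_{12}-pq^2=(p-q)x_{13}.$$

**The differential equation.** By (14), $dB_k=\sum_{l\ne k}[B_k,B_l]\,d\log|t_k-t_l|$. Hence, for $j=2,3$,
$$dx_{1j}=\sum_{l\ne1,j}\operatorname{tr}\big([B_1,B_l]B_j\big)\,d\log\left|\frac{t_1-t_l}{t_j-t_l}\right|.$$
Eliminate $B_4$, and use
$$t=\frac{(t_2-t_1)(t_4-t_3)}{(t_3-t_1)(t_4-t_2)},\qquad1-t=\frac{(t_3-t_2)(t_4-t_1)}{(t_3-t_1)(t_4-t_2)}.$$
This gives
$$dx_{12}=(u_+-u_-)\,d\log(1-t),\qquad dx_{13}=(u_+-u_-)\,d\log\frac t{1-t}.$$
The level sets of $t$ are connected, being parametrised by $t_1<t_3<t_4$. So $x_{12}$ and $x_{13}$ are functions of $t$ alone. They are analytic, because (14) is an analytic system.

Define $\sigma=pq-x_{12}-tx_{13}$. The last display gives $\sigma'=-x_{13}$, and then
$$x_{12}=pq+t\sigma'-\sigma,\qquad x_{23}=\nu,\qquad u_+-u_-=-t(1-t)\sigma''.$$
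The identity $(u_+-u_-)^2=(u_++u_-)^2-4u_+u_-$ is now exactly (5).

**Boundary condition and sign.** We have $\sigma'=-q^2(\eta_1\xi_3)(\eta_3\xi_1)$. Put $A=a_2-a_1$. Along $T(s)$, (2) gives
$$\eta_3\xi_1\sim p\kappa c_q(s\ell_1/A)^\alpha,\qquad\eta_1\xi_3\sim-p\kappa c_p(s\ell_2/A)^\alpha,\qquad x_{12}\to pq.$$
Since $t\sim s^2\ell_1\ell_2/A^2$, this proves (6).

For any configuration, $m_1\ge0$, so $M_1\ge Qm_1\ge cw_2$ on $D_2$ for some $c>0$. Letting $x\to t_3$ in (10) gives $\eta_3\xi_1>0$. In the same way $\eta_1\xi_3<0$. Hence $\sigma'>0$.

**Uniqueness of $\sigma$.** Let $\sigma$ be any real-analytic solution of (5)–(6). Near $0$,
$$\big(t(1-t)\sigma''/\sigma'\big)^2=(p-q)^2+4(pq+t\sigma'-\sigma)(1-t+\sigma/\sigma')\longrightarrow\alpha^2.$$
Since $\sigma'\to0$, the positive square root applies. Write $\sigma'=St^\alpha e^{m(t)}$, where $S$ is the constant in (6), so that $m(0+)=0$. Then
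$$tm'=H(t,\ t\sigma'-\sigma,\ \sigma/\sigma')$$
for a fixed function $H$ that is smooth near the origin. For two solutions $m$ and $\tilde m$, the arguments of $H$ differ by at most $Ct\sup_{(0,t]}|m-\tilde m|$. Thus $|m'-\tilde m'|(t)\le C'\sup_{(0,t]}|m-\tilde m|$, which forces $m=\tilde m$ near $0$. The two solutions then agree on $(0,1)$ by analyticity.

**The matrices.** The columns $\xi_1,\xi_3$ are independent, because $1-(\eta_1\xi_3)(\eta_3\xi_1)>0$. In the basis $\xi_1,\ \xi_3/(q\eta_1\xi_3)$, the matrices $B_1$ and $B_3$ have the stated form. Write $B_2=\begin{pmatrix}p-\mu&b\\c&\mu\end{pmatrix}$ with unknown entries. Then
$$x_{12}=q(p-\mu)+c,\qquad\nu=q\mu-\sigma'b,\qquad u_+=-\sigma'(qb+\mu).$$
Since $2u_+=(q-p)\sigma'-t(1-t)\sigma''$, solving for $b,c,\mu$ gives the stated $B_2$.

Conjugating the $B_k$ multiplies $\Phi$ on the right by a constant matrix, which does not change (4). By Step 2 of Section 4, vanishing at $a_i$ determines $\varphi_i$ up to a factor. By Lemma 8, $\varphi_2-\varphi_1$ is holomorphic at $a_1$. This fixes the ratio of the two factors, because $\varphi_1$ is not holomorphic there. A common factor cancels in (4). ∎

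## 7. Proof of Theorem 5

Now $n\ge2$ and $\lambda\ne1$. By Lemma 8, continuation around $t_k$ acts on $\mathcal S$ by
$$\mathcal M_k\varphi=\varphi+(e^{2\pi\mathrm i\gamma_k}-1)L_k(\varphi)\,\varphi_{i(k)}.$$
Let $\mathcal G$ be the group generated by these maps.

*The group $\mathcal G$ is irreducible.* In the basis $(\varphi_i)$, the form $L_1$ is the sum of the coordinates, and $L_{2j+1}-L_{2j-1}$ is $\lambda-1$ times the $j$-th coordinate. So the $L_k$ have no common zero except $0$. A nonzero invariant subspace therefore contains some $\varphi_j$. Since $L_k(\varphi_j)\ne0$ for all $k$, it contains every $\varphi_i$.

*The group $\mathcal G$ has no solvable subgroup of finite index.* The plane spanned by $\varphi_1,\varphi_2$ is invariant under $\mathcal M_1,\dots,\mathcal M_4$. On this plane, $\mathcal M_1$ and $\mathcal M_2$ share the eigenvector $\varphi_1$, with eigenvalues different from $1$. Their fixed lines, spanned by $\varphi_2-\varphi_1$ and $\varphi_2-\varphi_1/\lambda$, are different. So their commutator is a nontrivial unipotent map fixing $\varphi_1$. Likewise, the commutator of $\mathcal M_3$ and $\mathcal M_4$ is a nontrivial unipotent map fixing $\varphi_2$. These two maps generate a Zariski dense subgroup of $SL_2(\mathbb C)$, which proves the assertion.

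**Claim.** If $r$ is a column of rational functions and $\varphi_ir\not\equiv0$, then $\varphi_ir$ is not Liouvillian.

The map $\varphi\mapsto\varphi r$ commutes with analytic continuation, so it is injective by irreducibility. The functions $\varphi_1r,\dots,\varphi_nr$ are thus independent. They have moderate growth, and their span is invariant under continuation. By the Wronskian construction, they form a basis of solutions of a scalar equation of order $n$ with rational coefficients.

The differential Galois group of this equation contains the monodromy group $\mathcal G$, so the equation is irreducible. If an irreducible equation has a nonzero Liouvillian solution, then all its solutions are Liouvillian, and the identity component of its Galois group is solvable [vPS, Section 1.5]. Then $\mathcal G$ would have a solvable subgroup of finite index. This proves the claim.

The positive functions $h_D(x,y)=F(x)V(y)/(y-x)$ and $\mathbb E_x\tau_D=F(x)\mathbf 1/\Gamma(1+\alpha)$ have the form in the claim. So does $N(\cdot,y)$. It is not identically zero on any $D_i$, by Theorem 2 and the positivity of $g_D$. Derivatives of Liouvillian functions are Liouvillian, so (15) shows that $g_D(\cdot,y)$ is not Liouvillian.

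Finally,
$$\mathbb P_x(X_{\tau_D}\in[b_j,a_{j+1}])=F(x)C(x),\qquad C(x)=\int_{b_j}^{a_{j+1}}\frac{V(y)}{y-x}\,dy.$$
By (11), $V'=-BV$ on this interval. Put $\Delta(z)=\prod_k(z-t_k)$. Then $\Delta B$ is a polynomial, and by (9), $\Delta V$ vanishes at both ends of the interval. Integrating by parts, and working modulo polynomials in $x$,
$$(\Delta C)'\equiv\int_{b_j}^{a_{j+1}}\frac{(\Delta V)'(y)}{y-x}\,dy\equiv(\Delta'I-\Delta B)\,C.$$
So $r=C'+BC$ is rational, and $(FC)'=Fr$. The function $FC$ is positive on $D_i$, and tends to $0$ at an endpoint of $D_i$ outside $[b_j,a_{j+1}]$. Hence $Fr\not\equiv0$ on $D_i$, and the claim shows that $FC$ is not Liouvillian. ∎

## References

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BD] A. Borodin, P. Deift, Fredholm determinants, Jimbo–Miwa–Ueno tau-functions, and representation theory, *Comm. Pure Appl. Math.* 55 (2002).

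[BGR] R. M. Blumenthal, R. K. Getoor, D. B. Ray, On the distribution of first hits for the symmetric stable processes, *Trans. Amer. Math. Soc.* 99 (1961).

[I] K. Iba, Hitting probabilities of finite points for one-dimensional Lévy processes, arXiv:2602.09342.

[IR] K. Iba, V. Rivero, A Tanaka-type formula for compact sets and equilibrium measures of Lévy processes, arXiv:2606.17472.

[IIKS] A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Differential equations for quantum correlation functions, *Internat. J. Modern Phys. B* 4 (1990).

[JM] M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, *Physica D* 2 (1981).

[K] A. E. Kyprianou, Deep factorisation of the stable process, *Electron. J. Probab.* 21 (2016); arXiv:1502.07399.

[KPW] A. E. Kyprianou, J. C. Pardo, A. R. Watson, Hitting distributions of α-stable processes via path censoring and self-similarity, *Ann. Probab.* 42 (2014).

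[KuW] T. Kulczycki, J. Wszoła, On the interior Bernoulli free boundary problem for the fractional Laplacian on an interval, arXiv:2307.00896.

[KW] A. E. Kyprianou, A. R. Watson, Potentials of stable processes, *Séminaire de Probabilités* XLVI (2014).

[PS] C. Profeta, T. Simon, On the harmonic measure of stable processes, *Séminaire de Probabilités* XLVIII (2016). Numbering follows the 2015 arXiv version.

[R] B. A. Rogozin, The distribution of the first hit for stable and asymptotically stable walks on an interval, *Theory Probab. Appl.* 17 (1972).

[vPS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
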